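\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\range}{range}

\title{On Global Minimizers of Nonconvex Quadratic Optimization with Two or More Quadratic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lagrange multipliers characterize the global minimizers of a quadratic function under one quadratic constraint. They fail to do so under two, as in the Celis--Dennis--Tapia (CDT) subproblem. We show that the characterization is restored, for any number $m$ of constraints, when the multipliers are allowed to vary over a family of subspaces. The family is obtained by splitting the space into a pencil of hyperplanes at most $m(m-1)/2$ times, whatever the number of variables. This gives an exact S-lemma for arbitrarily many inequalities, and necessary and sufficient conditions for global and for local optimality. For the generalized CDT subproblem, one explicit pencil suffices. Under standard regularity assumptions, a point is a global minimizer if and only if Lagrangian duality proves it optimal on every hyperplane in the pencil of its polar hyperplanes. Moreover, the duality gap is closed by a pencil read off from a solution of the semidefinite relaxation. We also show that $\lfloor m/2\rfloor$ splitting steps may be necessary, and that the steps cannot in general be replaced by a bounded number of fixed linear forms.
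\end{abstract}

\section{Introduction}
This paper concerns the quadratically constrained quadratic program
\begin{equation}\label{P}\tag{QP$m$}
v^*=\inf_{x\in\R^n}\{q_0(x):~q_i(x)\le0,~i=1,\dots,m\},
\end{equation}
where $q_i(x)=x^TA_ix+2b_i^Tx+c_i$ and the symmetric matrices $A_i$ may be indefinite.

For $m=1$, problem \eqref{P} includes the trust region subproblem. For $m=2$, it is the generalized Celis--Dennis--Tapia subproblem, denoted by (GCDT). In the classical subproblem (CDT) \cite{CDT85}, both constraints are convex and one of them defines a ball. Deciding whether an ellipsoid covers an intersection of $m$ ellipsoids is another instance of \eqref{P}.

The case $m=1$ is well understood. Under Slater's condition, a feasible point is a global minimizer if and only if it satisfies the Karush--Kuhn--Tucker (KKT) condition with a positive semidefinite Hessian of the Lagrangian \cite{Gay81,More83,More93}. This is the optimization form of the S-lemma \cite{Yakubovich71,Polik07}; see \cite{WSN26} for recent work on systems of two quadratic relations. Polyak \cite{Polyak98} obtained the same characterization for two constraints when all functions are homogeneous, $n\ge3$, and a definiteness assumption holds.

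Linear terms change the picture. In 1990, Yuan \cite{Yuan90} showed that the Hessian of the Lagrangian at a global minimizer of (CDT) can have a negative eigenvalue, but at most one when the multipliers are unique. Peng and Yuan \cite{Peng97} extended this necessary condition to (GCDT). Ai and Zhang \cite{Ai09} determined when there is a duality gap. Bomze and Overton \cite{Bomze15} brought the necessary and the sufficient conditions closer by means of copositivity, and further cases of hidden convexity are given in \cite{Huy26}. Cuts and disjunctions narrow the gap \cite{BA13,YWAS17,CL23,BA26}. Hiriart-Urruty \cite{HU01} gave an exact criterion for a concave objective and convex constraints, which quantifies over directions in $\R^n$. Polynomial-time algorithms are known for (CDT) and, more generally, for fixed $m$ \cite{Barvinok93,GP05,Bienstock16,Sakaue16,CL17}. Nevertheless, as Song, Liu and Xia \cite{SLX21} point out, (CDT) has had no necessary and sufficient global optimality condition comparable to the one for $m=1$.

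For local minimizers, Peng and Yuan \cite{Peng97} asked for sufficient conditions weaker than the standard second-order one. It is shown in \cite{SLX21} that the standard condition is necessary at strict local non-global minimizers of the homogeneous two-constraint problem, and that this fails for (GCDT).

The closest general results are topological. Agrachev and Lerario \cite{Agrachev90,AL12} describe the homology of the solution set of a quadratic system by a spectral sequence built from the inertia of the Lagrangian. Using it, Blekherman and Dunbar \cite{BD25} relate the unsolvability of three inequalities, under smoothness assumptions, to hyperbolicity of a determinantal curve. Our certificates instead consist of linear matrix inequalities, and need no smoothness. The geometry behind them is classical: projection from a point turns an intersection of two quadrics into a one-parameter family of single quadrics, see for example \cite{CSS87}. We show that a version of this reduction holds for inequalities, and that it can always be started and repeated.

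Our contributions are the following.
\begin{enumerate}
\item[-] A system of $m+1$ strict homogeneous quadratic inequalities is unsolvable if and only if, after at most $m(m-1)/2$ splittings into pencils of hyperplanes, some convex combination of the forms is positive semidefinite on each piece. (Section \ref{s:slemma})
\item[-] For non-strict inequalities the certificate can be taken finite: it is a branching tree of the same depth. (Section \ref{s:finite})
\item[-] Global and local minimizers of \eqref{P} have necessary and sufficient conditions of this kind for every $m$. (Section \ref{s:general})
\item[-] Global minimizers of (GCDT) have an explicit necessary and sufficient condition, which contains Yuan's theorem. (Section \ref{s:cdt})
\item[-] The optimal value of (GCDT) is the minimum of the Lagrangian bounds over one pencil, which is computed from the semidefinite relaxation. (Section \ref{s:gap})
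\item[-] At least $\lfloor m/2\rfloor$ splitting steps may be needed. If the linear forms used for splitting are fixed in advance, their number may have to grow like a power of $n$, even for bounded $m$. (Section \ref{s:disc})
\end{enumerate}
These are structural results, and we claim no improvement in running time over the algorithms cited above.

\medskip
\noindent{\bf Notations.} We write $A\succ0$ ($A\succeq0$) for positive (semi)definiteness and $A\bullet X$ for the trace inner product. The letter $U$ denotes a finite-dimensional Euclidean space. A \emph{quadratic map} $Q=(Q_0,\dots,Q_m):U\to\R^{m+1}$ has quadratic forms as its components, and $Q(\cdot,\cdot)$ is the symmetric bilinear map with $Q(z,z)=Q(z)$. A cone is a set closed under multiplication by positive scalars. The closure of $C$ is $\overline C$, and $\N$ is the open negative orthant.

\section{Preliminaries}\label{s:pre}
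This section collects the known results that we use and introduces splittings.

Let $Q:U\to\R^{m+1}$ be a quadratic map and let $C\subseteq\R^{m+1}$ be a nonempty open convex cone. We call $\lambda\in\R^{m+1}$ a \emph{multiplier on a subspace} $T\subseteq U$ if
\[
\lambda^Tc<0\quad\forall c\in C,\qquad \lambda^TQ(z)\ge0\quad\forall z\in T.
\]
A multiplier on $T$ proves that $Q(T)\cap C=\emptyset$. For $C=\N$, the first requirement means $\lambda\ge0$ and $\lambda\ne0$.

\begin{lemma}[Dines \cite{Dines41}]\label{le:dines}
The range of a quadratic map $Q:U\to\R^2$ is a convex cone. Hence, by the separation theorem, if it misses a nonempty open convex cone $C$, there is a multiplier on $U$.
\end{lemma}

\begin{lemma}[\cite{Barvinok95,Pataki98}]\label{le:rank}
If a linear function attains its minimum over the matrices $X\succeq0$ satisfying $k$ linear equations, then it does so at a matrix whose rank $r$ satisfies $r(r+1)/2\le k$.
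\end{lemma}

Two assumptions on \eqref{P} will be used, each only where stated:
\begin{align}
&\text{every feasible point is a limit of strictly feasible points},\tag{C1}\label{C1}\\
&\exists\,\gamma\in\R^m_+:~A_0+\gamma_1A_1+\dots+\gamma_mA_m\succ0.\tag{C2}\label{C2}
\end{align}
Under \eqref{C2}, $q_0$ is bounded below on the feasible set by a coercive function, so $v^*$ is attained whenever the problem is feasible. The Mangasarian--Fromovitz constraint qualification (MFCQ) holds at a feasible point if no nontrivial nonnegative combination of the active constraint gradients vanishes there. For (CDT) with a strictly feasible point, \eqref{C1} and \eqref{C2} hold, and so does MFCQ at every feasible point.

The \emph{Lagrangian bound} on an affine subspace $S\subseteq\R^n$ is
\[
D(S)=\sup_{\lambda\in\R^m_+}\ \inf_{x\in S}\Big(q_0(x)+\sum_{i=1}^m\lambda_iq_i(x)\Big),\qquad D(\emptyset)=+\infty.
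\]
It is at most $q_0(x)$ for every feasible $x\in S$. The semidefinite relaxation of \eqref{P} is
\begin{equation}\label{SDP}\tag{SDP}
\min\{M_0\bullet X:~M_i\bullet X\le0~(1\le i\le m),~X_{n+1,n+1}=1,~X\succeq0\},\quad
M_i=\begin{bmatrix}A_i&b_i\\ b_i^T&c_i\end{bmatrix}.
\end{equation}

\begin{lemma}[Conic duality, see \cite{BN01}]\label{le:dual}
Suppose that \eqref{C2} holds and $D(\R^n)<+\infty$. Then \eqref{SDP} has an optimal solution, with value $D(\R^n)$. If \eqref{P} has a strictly feasible point, the supremum defining $D(\R^n)$ is attained.
\end{lemma}

For $t\in\R$, let $Q^t:\R^{n+1}\to\R^{m+1}$ be the quadratic map with
\[
Q^t(x,1)=(q_0(x)-t,\,q_1(x),\dots,q_m(x)).
\]

\begin{lemma}\label{le:hom}
If $t\le v^*$, the range of $Q^t$ misses $\N$. Under \eqref{C1}, the converse holds.
\end{lemma}
\begin{proof}
Suppose $Q^t(z)\in\N$. As $\N$ is an open cone, we may perturb and scale $z$ so that $z=(x,1)$. Then $x$ is feasible and $v^*\le q_0(x)<t$. Conversely, if $v^*<t$, then \eqref{C1} gives a strictly feasible $x$ with $q_0(x)<t$.
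\end{proof}

\begin{definition}\label{def:split}
A \emph{pencil} of $U$ is the family of all hyperplanes of $U$ containing a fixed linear subspace of codimension two. \emph{Splittings} of $U$ are defined recursively. The family $\{U\}$ is a splitting of depth $0$. Given a pencil of $U$ and a splitting of depth at most $k$ of each of its members, the union of these splittings is a splitting of $U$ of depth at most $k+1$. The subspaces in a splitting are its \emph{pieces}.
\end{definition}

The pieces of a splitting of depth at most $k$ cover $U$. Each has codimension at most $k$ and is specified by at most $k$ angles. Depths add when the pieces are split further. The pencil used at a later step may depend on the angles chosen before it.

\begin{lemma}\label{le:fibers}
Let $B$ be a linear map on $U$ of rank $r\ge1$. The subspaces
\[
T_\beta=\{z\in U:~B(z)\in\R\beta\},\qquad 0\ne\beta\in\range(B),
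\]
form a splitting of $U$ of depth at most $r-1$.
\end{lemma}
\begin{proof}
For $r=1$, the family is $\{U\}$. For $r\ge2$, take any pencil of $\range(B)$. Its preimage is a pencil of $U$, and $B$ has rank $r-1$ on each member. Now apply induction.
\end{proof}

\section{An exact S-lemma for any number of inequalities}
We first show how to remove one inequality from an unsolvable system. Repeating this step gives the main theorem, and a compactness argument gives its finite form. Throughout, $Q:U\to\R^{m+1}$ is a quadratic map, $m\ge1$, and $C$ is a nonempty open convex cone.

\subsection{Elimination of one inequality}
Consider linear maps $B:U\to\R^{m+1}$ with the property
\begin{equation}\label{E}
Q(z)+sB(z)\notin C\qquad\forall z\in U,\ \forall s\in\R.
\end{equation}

\begin{lemma}\label{le:polar}
If $Q(U)\cap C=\emptyset$ and $Q(y)\in\overline C$, then $B=Q(\cdot,y)$ satisfies \eqref{E}.
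\end{lemma}
\begin{proof}
If $Q(z)+sB(z)\in C$, then
\[
Q\big(z+\tfrac s2y\big)=Q(z)+sB(z)+\tfrac{s^2}4Q(y)\in C+\overline C\subseteq C,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{le:elim}
Let $B$ satisfy \eqref{E}.
\begin{enumerate}
\item[(i)] The range of $B$ misses $C$. In particular, $B$ has rank at most $m$.
\item[(ii)] Let $0\ne\beta\in\range(B)$, and let $\pi$ be the orthogonal projection of $\R^{m+1}$ onto $\beta^\perp$. Then $\pi Q(T_\beta)\cap\pi C=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $B(z)\in C$, then $B(z)+Q(z)/s\in C$ for large $s$, contrary to \eqref{E}.

(ii) For $z\in T_\beta\setminus\ker B$, the vector $B(z)$ is a nonzero multiple of $\beta$. So \eqref{E} says that $Q(z)\notin C+\R\beta$. Such points $z$ are dense in $T_\beta$, and $C+\R\beta$ is open. Hence $Q(z)\notin C+\R\beta$ for all $z\in T_\beta$, which is the assertion.
\end{proof}

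Here $\pi C$ is an open convex cone in $\beta^\perp\cong\R^m$. Since $\lambda^T\pi=\lambda^T$ for $\lambda\in\beta^\perp$, a multiplier for $(\pi Q,\pi C)$ on a subspace of $T_\beta$ is also a multiplier for $(Q,C)$ on that subspace.

\subsection{The main theorem}\label{s:slemma}

\begin{theorem}\label{th:main}
The following two statements are equivalent.
\begin{enumerate}
\item[(i)] $Q(U)\cap C=\emptyset$.
\item[(ii)] There is a splitting of $U$ of depth at most $m(m-1)/2$ with a multiplier on each piece.
\end{enumerate}
\end{theorem}
\begin{proof}
The pieces cover $U$, so (ii) implies (i). We prove the converse by induction on $m+\dim U$. If $m=1$, use Lemma \ref{le:dines}. If $U=\{0\}$, separate $0=Q(0)$ from $C$. Now let $m\ge2$ and $U\ne\{0\}$.

We first arrange that Lemma \ref{le:polar} applies. Fix $e\in C$ and put $R_t(z)=Q(z)+t\|z\|^2e$. The set of $t\ge0$ with $R_t(U)\cap C=\emptyset$ contains $0$, and it is closed because $C$ is open. It is bounded because $e+Q(z)/t\in C$ for a unit vector $z$ and all large $t$. Let $\bar t$ be its maximum. For a sequence $t_j\downarrow\bar t$ with $t_j>\bar t$, there are unit vectors $y_j$ with $R_{t_j}(y_j)\in C$. A limit point $y$ of these vectors satisfies $R_{\bar t}(y)\in\overline C$.

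Every multiplier has $\lambda^Te<0$, and therefore $\lambda^TQ\ge\lambda^TR_{\bar t}$. So it suffices to prove (ii) for $R_{\bar t}$. Replacing $Q$ by $R_{\bar t}$, we may assume that $Q(y)\in\overline C$ for some $y\ne0$. Put $B=Q(\cdot,y)$. There are two cases.

Case (a). Suppose $B=0$. Then $Q(y)=B(y)=0$, and $Q(z+sy)=Q(z)$ for all $z$ and $s$. By induction, $y^\perp$ has a splitting as in (ii). Adding $\R y$ to every subspace in its construction gives a splitting of $U$ with the same depth and the same multipliers.

Case (b). Suppose $B\ne0$. By Lemmas \ref{le:polar}, \ref{le:elim}(i) and \ref{le:fibers}, the subspaces $T_\beta$ form a splitting of depth at most $m-1$. By Lemma \ref{le:elim}(ii) and induction, each $T_\beta$ has a splitting of depth at most $(m-1)(m-2)/2$ with a multiplier on each piece. The total depth is at most
\[
(m-1)+\frac{(m-1)(m-2)}2=\frac{m(m-1)}2.\qedhere
\]
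\end{proof}

Taking $C=\N$ gives the following statement.

\begin{corollary}\label{cor:yuan}
We have $\max_{0\le i\le m}Q_i(z)\ge0$ for all $z\in U$ if and only if $U$ has a splitting of depth at most $m(m-1)/2$ on each piece of which some convex combination of $Q_0,\dots,Q_m$ is positive semidefinite.
\end{corollary}

For two forms this is Yuan's lemma \cite{Yuan90}. For three forms, Chen and Yuan \cite{ChenYuan99} proved the necessary condition that some convex combination is positive semidefinite on one hyperplane. Corollary \ref{cor:yuan} provides a whole pencil of such hyperplanes, which makes the condition sufficient.

\subsection{Finite certificates}\label{s:finite}
A \emph{fan} on $U$ is a finite set of products $g=\xi\xi'$ of linear functionals with two properties: all the factors lie in the span of two functionals, and every $z\in U$ satisfies $g(z)\le0$ for some $g$ in the set. Thus a fan covers the possible values of one ratio of linear functionals by finitely many intervals.

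A \emph{branching tree} is a finite rooted tree in which the edges leaving each inner node are labeled by the members of a fan. A leaf is \emph{certified} if some nonnegative combination of $Q_0,\dots,Q_m$ and of the labels on its path from the root is positive definite on $U$. This is one linear matrix inequality in the coefficients.

\begin{theorem}\label{th:finite}
The system $Q_i(z)\le0$ $(0\le i\le m)$ has no nonzero solution if and only if there is a branching tree of depth at most $m(m-1)/2$ whose leaves are all certified.
\end{theorem}
\begin{proof}
For each $z$ there is a leaf whose path has only labels that are nonpositive at $z$. This proves sufficiency.

For necessity, compactness gives $\varepsilon>0$ with $\max_iQ_i(z)\ge\varepsilon\|z\|^2$. Apply Corollary \ref{cor:yuan} to the forms $Q_i-\varepsilon\|\cdot\|^2$. We obtain a splitting on each piece of which some convex combination of the $Q_i$ is positive definite. We show by induction on $k$ that any such splitting of depth at most $k$ yields a tree of depth at most $k$ with certified leaves. For the splitting $\{U\}$, take a single node.

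Otherwise write the first pencil as $\{\ker\xi_\theta\}$, where $\xi_\theta=\xi\cos\theta+\eta\sin\theta$ and $\theta\in[0,\pi]$. Fix $\theta$. By induction there is a suitable tree on $\ker\xi_\theta$. Extend its labels to $U$ by composing them with the orthogonal projection onto $\ker\xi_\theta$; fans remain fans. The form $F$ certifying any given leaf is positive definite on $\ker\xi_\theta$. By a Schur complement, $F+\nu\xi_\theta^2\succ0$ on $U$ for large $\nu$. There are finitely many leaves, so we can choose $\nu>0$ and then $\delta=\delta(\theta)\in(0,\pi/2)$ such that, for all of them,
\[
F+\nu g_\theta\succ0,\qquad g_\theta=\xi_{\theta-\delta}\,\xi_{\theta+\delta}.
\]
Every $z$ satisfies $\xi_\varphi(z)=0$ for some $\varphi\in[0,\pi]$. Then $\xi_\psi(z)$, as a function of $\psi$, is a multiple of $\sin(\psi-\varphi)$. Hence $g_\theta(z)\le0$ whenever $|\varphi-\theta|<\delta(\theta)$. Finitely many of the intervals $(\theta-\delta(\theta),\theta+\delta(\theta))$ cover $[0,\pi]$, and the corresponding $g_\theta$ form a fan. Place this fan at the root and attach the extended trees.
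\end{proof}

\section{Optimality conditions and duality}
We translate the preceding results to \eqref{P}, and then make the splitting explicit for (GCDT) in two different ways.

\subsection{Necessary and sufficient conditions for any number of constraints}\label{s:general}

\begin{theorem}\label{th:general}
Let $x^*$ be feasible for \eqref{P}, and take multipliers with respect to $\N$.
\begin{enumerate}
\item[(i)] Under \eqref{C1}, $x^*$ is a global minimizer if and only if $\R^{n+1}$ has a splitting of depth at most $m(m-1)/2$ with a multiplier for $Q^{q_0(x^*)}$ on each piece.
\item[(ii)] Under \eqref{C1}, $x^*$ is a local minimizer if and only if, for some $r>0$, the same holds with depth at most $m(m+1)/2$ after the constraint $\|x-x^*\|^2-r^2\le0$ is added.
\item[(iii)] Under \eqref{C2}, a number $t$ satisfies $t<v^*$ if and only if $Q^t$ has a branching tree of depth at most $m(m-1)/2$ whose leaves are all certified.
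\end{enumerate}
\end{theorem}
\begin{proof}
(i) Combine Lemma \ref{le:hom} with Theorem \ref{th:main}.

(ii) As in Lemma \ref{le:hom}, the range of the enlarged map misses $\N$ if and only if no feasible $x$ with $\|x-x^*\|<r$ has $q_0(x)<q_0(x^*)$. Apply Theorem \ref{th:main} with $m+1$ in place of $m$.

(iii) By \eqref{C2}, the system $Q^t(z)\le0$ has no nonzero solution with $z_{n+1}=0$. Since $v^*$ is attained, it has a solution with $z_{n+1}\ne0$ if and only if $t\ge v^*$. Apply Theorem \ref{th:finite}.
\end{proof}

Part (iii) says that branching with Lagrangian bounds reaches any accuracy at a depth that depends neither on $n$ nor on the accuracy. Part (ii) is a weakest possible sufficient condition of the kind sought in \cite{Peng97}, although it is much less explicit than the second-order condition. In both, the splitting comes from solutions of auxiliary nonconvex problems. For global minimizers with $m=2$, we now remove this dependence.

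\subsection{Necessary and sufficient condition for the global minimizer of (GCDT)}\label{s:cdt}
Let $m=2$ for the rest of this section. Given affine functions $\ell_1,\ell_2$, put
\begin{equation}\label{Smu}
S_\mu=\{x\in\R^n:~\mu_1\ell_1(x)+\mu_2\ell_2(x)=0\},\qquad0\ne\mu\in\R^2.
\end{equation}
These sets cover $\R^n$ and depend only on the direction of $\mu$.

\begin{lemma}\label{le:two}
Let $t\le v^*$. Suppose that $B=(B_0,B_1,B_2)\ne0$ satisfies \eqref{E} for $Q^t$ and $\N$, and that $B_0$ is a linear combination of $B_1$ and $B_2$. Put $\ell_i(x)=B_i(x,1)$. Then the following hold for every $\mu\ne0$.
\begin{enumerate}
\item[(i)] There is a nonzero $\lambda\in\R^3_+$ with $\lambda_0(q_0-t)+\lambda_1q_1+\lambda_2q_2\ge0$ on $S_\mu$.
\item[(ii)] Under \eqref{C2}, $D(S_\mu)\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the kernel of $\mu_1B_1+\mu_2B_2$, the map $B$ has rank at most one. So this kernel lies in $T_\beta$ for some nonzero $\beta\in\range(B)$. Lemmas \ref{le:elim}(ii) and \ref{le:dines} give a multiplier on $T_\beta$.

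(ii) This is clear if $\lambda_0>0$ or $D(S_\mu)=+\infty$. Otherwise $\lambda_0=0$, $S_\mu\ne\emptyset$ and, by symmetry, we may assume $\lambda_1>0$. Restrict the problem to $S_\mu$, in affine coordinates, and let $M_i$ now denote its matrices. Assumption \eqref{C2} is inherited. By Lemma \ref{le:dual}, the relaxation has an optimal solution $X$ with value $D(S_\mu)$.

By (i), $G=\lambda_1M_1+\lambda_2M_2\succeq0$. Also $G\bullet X\le0$, so $\range(X)\subseteq\ker G$. For every $Y\succeq0$ with range in $\ker G$, we have $M_1\bullet Y=-(\lambda_2/\lambda_1)M_2\bullet Y$. Such a matrix $Y$ is therefore feasible for the relaxation once it satisfies two equations: its last diagonal entry is $1$, and $M_2\bullet Y=M_2\bullet X$. Lemma \ref{le:rank}, applied on $\ker G$, gives an optimal solution of rank one. Thus some feasible $x\in S_\mu$ has $q_0(x)=D(S_\mu)$, and $D(S_\mu)\ge v^*\ge t$.
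\end{proof}

The \emph{polars} of a point $x^*$ with respect to the constraints are the affine functions
\begin{equation}\label{polars}
\ell_i(x)=q_i(x^*)+\tfrac12\nabla q_i(x^*)^T(x-x^*),\qquad i=1,2.
\end{equation}

\begin{theorem}\label{th:cdt}
Suppose that \eqref{C1} holds. Let $x^*$ be a feasible point of (GCDT) at which MFCQ holds, and define $S_\mu$ by \eqref{Smu} and \eqref{polars}. Then $x^*$ is a global minimizer if and only if for every $\mu\ne0$ there is a nonzero $\lambda\in\R^3_+$ such that
\begin{equation}\label{test}
\lambda_0\big(q_0(x)-q_0(x^*)\big)+\lambda_1q_1(x)+\lambda_2q_2(x)\ge0\qquad\forall x\in S_\mu.
\end{equation}
If \eqref{C2} is assumed in place of \eqref{C1}, then $x^*$ is a global minimizer if and only if $D(S_\mu)\ge q_0(x^*)$ for every $\mu\ne0$.
\end{theorem}
\begin{proof}
Sufficiency. The sets $S_\mu$ cover $\R^n$. So \eqref{test} implies $q_0(x)\ge q_0(x^*)$ for every strictly feasible $x$, and by \eqref{C1} for every feasible $x$. In the second statement, sufficiency follows from weak duality on each $S_\mu$.

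Necessity. Let $t=q_0(x^*)=v^*$ and $y=(x^*,1)$. Then $Q^t(y)\in\overline\N$. By Lemmas \ref{le:hom} and \ref{le:polar}, $B=Q^t(\cdot,y)$ satisfies \eqref{E}. Direct computation gives
\[
B(x,1)=\big(\tfrac12\nabla q_0(x^*)^T(x-x^*),\ \ell_1(x),\ \ell_2(x)\big).
\]
MFCQ excludes $\ell_1\equiv0$, so $B\ne0$. By Lemma \ref{le:elim}(i) and separation, there is a nonzero $\alpha\in\R^3_+$ with $\alpha^TB=0$. Taking the value and the gradient at $x^*$, we obtain
\begin{equation}\label{FJ}
\alpha_1q_1(x^*)=\alpha_2q_2(x^*)=0,\qquad\sum_{i=0}^2\alpha_i\nabla q_i(x^*)=0.
\end{equation}
By MFCQ, $\alpha_0>0$. Hence $B_0$ is a linear combination of $B_1$ and $B_2$, and Lemma \ref{le:two} applies.
\end{proof}

When both constraints are active, the condition takes the familiar second-order form.

\begin{corollary}\label{cor:kkt}
Suppose that \eqref{C1} holds, that $q_1(x^*)=q_2(x^*)=0$, and that $g_i=\nabla q_i(x^*)$ $(i=1,2)$ are linearly independent. Then $x^*$ is a global minimizer of (GCDT) if and only if both of the following hold.
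\begin{enumerate}
\item[(i)] There is $\lambda^*\in\R^2_+$ with $\nabla q_0(x^*)+\lambda_1^*g_1+\lambda_2^*g_2=0$.
\item[(ii)] For every $\mu\ne0$, there are $\tau\in\R$ and a nonzero $\lambda\in\R_+^3$ with $(\lambda_1,\lambda_2)=\lambda_0\lambda^*+\tau\mu$ and
\[
v^T(\lambda_0A_0+\lambda_1A_1+\lambda_2A_2)v\ge0\qquad\forall v\perp\mu_1g_1+\mu_2g_2.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (i) is necessary by \eqref{FJ}, so assume it. The set $S_\mu$ is the hyperplane through $x^*$ with normal $\mu_1g_1+\mu_2g_2$. The function in \eqref{test} vanishes at $x^*$, where its gradient is $\sum_{i=1}^2(\lambda_i-\lambda_0\lambda_i^*)g_i$. It is nonnegative on $S_\mu$ exactly when this gradient is normal to $S_\mu$ and the Hessian is positive semidefinite along $S_\mu$. This is (ii).
\end{proof}

The classical sufficient condition asks for a positive semidefinite Hessian at $\lambda^*$. The exact condition asks that \emph{every line through $\lambda^*$} contain a nonnegative multiplier, possibly at infinity, whose Hessian is positive semidefinite on the hyperplane attached to that line. As an application, we recover the known necessary condition.

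\begin{corollary}[\cite{Yuan90,Peng97}]
If $x^*$ is a global minimizer in the setting of Corollary \ref{cor:kkt}, then $A_0+\lambda_1^*A_1+\lambda_2^*A_2$ has at most one negative eigenvalue.
\end{corollary}
\begin{proof}
Normalize $\|\mu\|=1$ and $\lambda_0+\lambda_1+\lambda_2=1$. Let $\Theta_\pm$ be the set of $\mu$ for which (ii) can be met with $\pm\tau\ge0$. These two sets are closed, they cover the circle, and $\Theta_-=-\Theta_+$. So they have a common point $\mu$. A convex combination of the two corresponding pairs $(\lambda,\tau)$ has $\tau=0$. Then $\lambda$ is a positive multiple of $(1,\lambda^*)$, and the matrix is positive semidefinite on a hyperplane.
\end{proof}

\begin{remark}
For fixed $\mu$, condition \eqref{test} is a linear matrix inequality in $\lambda$. Positive semidefiniteness is expressed by the signs of the coefficients of a characteristic polynomial. The whole condition is therefore a sentence in the five real variables $(\mu,\lambda)$, with $O(n)$ polynomials of degree $O(n)$. It can be decided exactly with polynomially many arithmetic operations \cite{BPR06}.
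\end{remark}

\subsection{Closing the duality gap of (GCDT)}\label{s:gap}
The pencil in Theorem \ref{th:cdt} depends on a candidate minimizer. We now obtain one from the convex relaxation alone.

Suppose that \eqref{C2} holds and that there is a strictly feasible point. By Lemma \ref{le:dual}, \eqref{SDP} has an optimal solution. Fixing the values of its three linear constraints and applying Lemma \ref{le:rank}, we find an optimal solution of rank at most two. It can be written as
\begin{equation}\label{ranktwo}
X=\begin{bmatrix}\bar x\bar x^T+yy^T&\bar x\\ \bar x^T&1\end{bmatrix},\qquad \bar x,y\in\R^n.
\end{equation}

\begin{theorem}\label{th:gap}
Suppose that (GCDT) satisfies \eqref{C2} and has a strictly feasible point. Let \eqref{ranktwo} be an optimal solution of \eqref{SDP}, and define $S_\mu$ by \eqref{Smu} with $\ell_i(x)=y^T(A_ix+b_i)$. Then
\[
v^*=\min_{\|\mu\|=1}D(S_\mu).
\]
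\end{theorem}
\begin{proof}
Some $S_\mu$ contains a global minimizer, and for it $D(S_\mu)\le v^*$. It remains to prove $D(S_\mu)\ge v^*$ for all $\mu$. This is clear if $D(\R^n)=v^*$. So assume $D(\R^n)<v^*$, which forces $y\ne0$.

Put $f(x)=Q^{v^*}(x,1)$, $\ell=(\ell_0,\ell_1,\ell_2)$ and $a=(y^TA_iy)_{i=0}^2$. Then
\begin{equation}\label{par}
f(x+uy)=f(x)+2u\ell(x)+u^2a,
\end{equation}
and $a\ne0$ by \eqref{C2}. The range of $f$ misses the convex cone
\[
K=\{c\in\R^3:~c_0<0,~c_1\le0,~c_2\le0\}.
\]
Since $X$ is feasible with value below $v^*$, we have $f(\bar x)+a\in K$.

Let $\lambda=(1,\lambda_1,\lambda_2)$, where $(\lambda_1,\lambda_2)$ attains $D(\R^n)$. Then $\lambda^Tc<0$ on $K$. With $e$ the last coordinate vector, the matrix $M=\sum_i\lambda_iM_i-D(\R^n)ee^T$ is positive semidefinite and $M\bullet X\le0$. Hence $(y,0)\in\ker M$, that is,
\begin{equation}\label{perp}
\lambda^T\ell(x)=0\quad\forall x,\qquad\lambda^Ta=0.
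\end{equation}
Moreover, $h=\lambda^Tf$ is convex. We claim that
\begin{equation}\label{claim}
f(x)-\sigma a\notin K\qquad\forall x\in\R^n,\ \forall\sigma\ge0.
\end{equation}

Suppose that \eqref{claim} fails for some $x$ and $\sigma$. Then $\sigma>0$. By \eqref{perp}, $h(\bar x)<0$ and $h(x)<0$. So $h<0$ on the segment $x_t=(1-t)\bar x+tx$, $t\in[0,1]$. Let $c(t)\in K$ be the positive multiple of
\[
(1-t)\big(f(\bar x)+a\big)+t\big(f(x)-\sigma a\big)
\]
for which $\lambda^Tc(t)=h(x_t)$. It is continuous in $t$, with $c(0)=f(\bar x)+a$ and $c(1)=f(x)-\sigma a$. Consider the equation
\begin{equation}\label{lin}
f(x_t)-c(t)+2u\ell(x_t)+wa=0
\end{equation}
in the unknowns $(u,w)\in\R^2$. The vectors $f(x_t)-c(t)$, $\ell(x_t)$ and $a$ all lie in the plane $\lambda^\perp$. No solution has $w=u^2$, since \eqref{par} would then give $f(x_t+uy)=c(t)\in K$. Let $I$ be the set of $t\in[0,1]$ for which there is a solution with $w\ge u^2$. We have $0\in I$, with $(u,w)=(0,1)$.

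The set $I$ is closed. Indeed, the inner product of \eqref{lin} with $a$ bounds $w$ by a constant times $1+|u|$, uniformly in $t$. Together with $w\ge u^2$, this bounds $(u,w)$.

For $t\in I$, the vectors $\ell(x_t)$ and $a$ are linearly independent. Otherwise $\ell(x_t)=\kappa a$, and the solutions of \eqref{lin} form a line on which $w+2\kappa u$ is constant. This line contains a point with $w\ge u^2$, so it meets the parabola $w=u^2$, which is impossible. Consequently, for parameters near $t$, equation \eqref{lin} has a unique solution, which varies continuously and still satisfies $w>u^2$. Thus $I$ is also open in $[0,1]$.

It follows that $1\in I$. But the unique solution at $t=1$ is $(u,w)=(0,-\sigma)$, which violates $w\ge u^2$. This proves \eqref{claim}.

By \eqref{par} and \eqref{claim}, $f(x)+2u\ell(x)=f(x+uy)-u^2a\notin\N$ for all $x$ and $u$. So $B=Q^{v^*}(\cdot,(y,0))$ satisfies \eqref{E} at all points $z=(x,1)$. By scaling and the openness of $\N$, it does so at all $z$. Also $B(y,0)=a\ne0$, and $B_0=-\lambda_1B_1-\lambda_2B_2$ by \eqref{perp}. Lemma \ref{le:two}(ii) completes the proof.
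\end{proof}

\begin{example}
The following instance of (CDT) is taken from \cite{BA13}:
\[
\min\{-4x_1^2+2x_1x_2-2x_2^2+x_1+x_2:~x_1^2+x_2^2\le1,~3x_1^2+x_2^2\le2\}=-4.
\]
The multipliers $(2,1)$ give the Lagrangian $(x_1+x_2+\frac12)^2-\frac{17}4$. The matrix \eqref{ranktwo} with $\bar x=-\frac14(1,1)^T$ and $y=\frac{\sqrt7}4(1,-1)^T$ is feasible with value $-\frac{17}4$, so the gap is $\frac14$. Here $\ell_1$ and $\ell_2$ are multiples of $x_1-x_2$ and $3x_1-x_2$, and the $S_\mu$ are the lines through the origin. On each of them one constraint implies the other, and the gap indeed disappears.
\end{example}

\section{Discussion and examples}\label{s:disc}
We show that two features of Theorem \ref{th:main} cannot be avoided: the depth must grow with $m$, and later pencils must depend on earlier choices.

\begin{observation}
The depth in Corollary \ref{cor:yuan} cannot be less than $\lfloor m/2\rfloor$ in general. For $m\in\{2,3,5,9\}$, it cannot be less than $m-1$.
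\end{observation}

\begin{example}
We use the classical Hopf construction. Let $F:\R^k\times\R^k\to\R^{m-1}$ be bilinear, with $F(u,v)\ne0$ whenever $u\ne0$ and $v\ne0$. For $z=(u,v)$, put
\[
G(z)=\big(\|u\|^2-\|v\|^2,\ F(u,v)\big)\in\R^m.
\]
Then $\|G(z)\|\ge\varepsilon\|z\|^2$ for some $\varepsilon>0$. Choose $w^0,\dots,w^m\in\R^m$ whose convex hull contains the ball of radius $1/\varepsilon$ about $0$. The forms $Q_i(z)=(w^i)^TG(z)-\|z\|^2$ satisfy $\max_iQ_i\ge0$.

Any convex combination of them is $w^TG(z)-\|z\|^2$ for some $w$. It equals $(w_1-1)\|u\|^2$ on $\{v=0\}$ and $(-w_1-1)\|v\|^2$ on $\{u=0\}$, so it is negative definite on one of these subspaces. Hence every subspace with a multiplier has codimension at least $k$. Multiplication of polynomials of degree less than $k$, padded by a zero when $m$ is odd, gives $k=\lfloor m/2\rfloor$. Multiplication of real numbers, complex numbers, quaternions and octonions gives $k=m-1\in\{1,2,4,8\}$.
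\end{example}

For (GCDT), Theorem \ref{th:gap} yields a single subspace $P$ of codimension at most two with $D(x+P)\ge v^*$ for all $x$. It is the common kernel of the linear parts of $\ell_1$ and $\ell_2$. In other words, fixing two linear forms removes the duality gap. No bound of this kind holds for general $m$.

\begin{observation}
There are instances of \eqref{P} satisfying \eqref{C2}, with $m=15$ and $n$ arbitrarily large, for which any subspace $P$ with $D(x+P)\ge v^*$ for all $x$ has codimension $\Omega(n^{1/3})$.
\end{observation}

\begin{example}
Let $k\ge2$ and $N=k^3$. Let $a_1,\dots,a_N\in\R^4_+$ be the unit vectors whose first three coordinates run through $\frac1{2k}\{1,\dots,k\}^3$. Their mutual distances are at least $1/(2k)$. In the variables $p,p'\in\R^N$ and $b\in\R^4$, minimize $-\|b\|^2$ subject to
\[
\|p\|^2=\|p'\|^2=1,\quad p^Tp'=0,\quad b=\frac12\sum_{j=1}^N\big(p_j^2+p_j'^2\big)a_j,\quad\|b\|^2\le1.
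\]
Writing each of the seven equations as two inequalities gives $m=15$, and \eqref{C2} holds.

At a feasible point, the weights $p_j^2+p_j'^2$ lie in $[0,1]$ and sum to $2$. So $b$ is a convex combination of midpoints $(a_i+a_j)/2$ with $i\ne j$, and
\[
v^*\ge-1+\frac1{16k^2}.
\]

Let $P$ have codimension $c<k/64$. The vectors $u\in\R^N$ for which both $(u,0,0)$ and $(0,u,0)$ lie in $P$ form a subspace of codimension at most $2c$. Its orthogonal projector has trace at least $N-2c$, so some diagonal entry, say the $j$th, is at least $1-2c/N$. Normalizing the $j$th column gives a unit vector $u$ in this subspace with $u_j^2\ge1-2c/N$. Put $b=\sum_iu_i^2a_i$. Then $1\ge\|b\|\ge a_j^Tb\ge1-2c/N$.

The points $(\sqrt2u,0,b)$ and $(0,\sqrt2u,b)$ lie in $S=(0,0,b)+P$. Every constraint function has a nonpositive average over these two points. Hence
\[
D(S)\le-\|b\|^2\le-1+\frac{4c}{k^3}<v^*.
\]
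\end{example}

We have determined the least sufficient depth only for $m\le2$. For $m=3$ it is $2$ or $3$. We expect the lower bound to have the right order.

\begin{conjecture}
Theorem \ref{th:main} holds with depth $O(m)$.
\end{conjecture}

\section{Conclusions}
A single vector of Lagrange multipliers cannot always certify a global minimizer under two or more quadratic constraints. Multipliers that vary over a splitting of depth $m(m-1)/2$ can, in every dimension. This yields an exact S-lemma, finite branching certificates of bounded depth, and necessary and sufficient conditions for global and local optimality. For (GCDT) the splitting is one pencil of hyperplanes. The polars of a point give a pencil that decides whether the point is a global minimizer, and a solution of the semidefinite relaxation gives a pencil that closes the duality gap. It remains open to find the optimal depth for $m\ge3$, and to construct the splitting in that case from convex relaxations alone.

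\begin{thebibliography}{99}
\small
\bibitem{Agrachev90} {\sc A.~A. Agrachev}, {\em Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math., 49 (1990), pp.~990--1013.

\bibitem{AL12} {\sc A.~Agrachev and A.~Lerario}, {\em Systems of quadratic inequalities}, Proc. London Math. Soc., 105 (2012), pp.~622--660.

\bibitem{Ai09} {\sc W.~Ai and S.~Zhang}, {\em Strong duality for the CDT subproblem: A necessary and sufficient condition}, SIAM J. Optim., 19 (2009), pp.~1735--1756.

\bibitem{Barvinok93} {\sc A.~I. Barvinok}, {\em Feasibility testing for systems of real quadratic equations}, Discrete Comput. Geom., 10 (1993), pp.~1--13.

\bibitem{Barvinok95} {\sc A.~I. Barvinok}, {\em Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom., 13 (1995), pp.~189--202.

\bibitem{BPR06} {\sc S.~Basu, R.~Pollack, and M.-F. Roy}, {\em Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, Berlin, 2006.

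\bibitem{BN01} {\sc A.~Ben-Tal and A.~Nemirovski}, {\em Lectures on Modern Convex Optimization}, SIAM, Philadelphia, 2001.

\bibitem{Bienstock16} {\sc D.~Bienstock}, {\em A note on polynomial solvability of the CDT problem}, SIAM J. Optim., 26 (2016), pp.~488--498.

\bibitem{BD25} {\sc G.~Blekherman and A.~Dunbar}, {\em A topological approach to simple descriptions of convex hulls of sets defined by three quadrics}, SIAM J. Appl. Algebra Geom., 9 (2025).

\bibitem{Bomze15} {\sc I.~M. Bomze and M.~L. Overton}, {\em Narrowing the difficulty gap for the Celis--Dennis--Tapia problem}, Math. Program., 151 (2015), pp.~459--476.

\bibitem{BA13} {\sc S.~Burer and K.~M. Anstreicher}, {\em Second-order-cone constraints for extended trust-region subproblems}, SIAM J. Optim., 23 (2013), pp.~432--451.

\bibitem{BA26} {\sc S.~Burer and K.~M. Anstreicher}, {\em Applications of the Lorentz positive cone in nonconvex quadratic optimization}, arXiv:2609.32017, 2026.

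\bibitem{CDT85} {\sc M.~R. Celis, J.~E. Dennis, and R.~A. Tapia}, {\em A trust region strategy for nonlinear equality constrained optimization}, in Numerical Optimization 1984, SIAM, Philadelphia, 1985, pp.~71--82.

\bibitem{ChenYuan99} {\sc X.~Chen and Y.~Yuan}, {\em A note on quadratic forms}, Math. Program., 86 (1999), pp.~187--197.

\bibitem{CSS87} {\sc J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P.~Swinnerton-Dyer}, {\em Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine Angew. Math., 373 (1987), pp.~37--107.

\bibitem{CL17} {\sc L.~Consolini and M.~Locatelli}, {\em On the complexity of quadratic programming with two quadratic constraints}, Math. Program., 164 (2017), pp.~91--128.

\bibitem{CL23} {\sc L.~Consolini and M.~Locatelli}, {\em Sharp and fast bounds for the Celis--Dennis--Tapia problem}, SIAM J. Optim., 33 (2023).

\bibitem{Dines41} {\sc L.~L. Dines}, {\em On the mapping of quadratic forms}, Bull. Amer. Math. Soc., 47 (1941), pp.~494--498.

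\bibitem{Gay81} {\sc D.~M. Gay}, {\em Computing optimal locally constrained steps}, SIAM J. Sci. Statist. Comput., 2 (1981), pp.~186--197.

\bibitem{GP05} {\sc D.~Grigoriev and D.~V. Pasechnik}, {\em Polynomial-time computing over quadratic maps I: Sampling in real algebraic sets}, Comput. Complexity, 14 (2005), pp.~20--52.

\bibitem{HU01} {\sc J.-B. Hiriart-Urruty}, {\em Global optimality conditions in maximizing a convex quadratic function under convex quadratic constraints}, J. Global Optim., 21 (2001).

\bibitem{Huy26} {\sc N.~Q. Huy, N.~H. Hung, T.~V. Nghi, H.~N. Tuan, and N.~V. Tuyen}, {\em Hidden convexity of quadratic systems and its application to quadratic programming}, arXiv:2601.13511, 2026.

\bibitem{More93} {\sc J.~J. Mor\'e}, {\em Generalizations of the trust region problem}, Optim. Methods Softw., 2 (1993), pp.~189--209.

\bibitem{More83} {\sc J.~J. Mor\'e and D.~C. Sorensen}, {\em Computing a trust region step}, SIAM J. Sci. Statist. Comput., 4 (1983), pp.~553--572.

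\bibitem{Pataki98} {\sc G.~Pataki}, {\em On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res., 23 (1998), pp.~339--358.

\bibitem{Peng97} {\sc J.~Peng and Y.~Yuan}, {\em Optimality conditions for the minimization of a quadratic with two quadratic constraints}, SIAM J. Optim., 7 (1997), pp.~579--594.

\bibitem{Polik07} {\sc I.~P\'olik and T.~Terlaky}, {\em A survey of the S-lemma}, SIAM Rev., 49 (2007), pp.~371--418.

\bibitem{Polyak98} {\sc B.~T. Polyak}, {\em Convexity of quadratic transformations and its use in control and optimization}, J. Optim. Theory Appl., 99 (1998), pp.~553--583.

\bibitem{Sakaue16} {\sc S.~Sakaue, Y.~Nakatsukasa, A.~Takeda, and S.~Iwata}, {\em Solving generalized CDT problems via two-parameter eigenvalues}, SIAM J. Optim., 26 (2016), pp.~1669--1694.

\bibitem{SLX21} {\sc M.~Song, H.~Liu, and Y.~Xia}, {\em On local minimizers of quadratically constrained nonconvex homogeneous quadratic optimization with at most two constraints}, arXiv:2107.05816, 2021.

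\bibitem{WSN26} {\sc M.-C. Wang, R.-L. Sheu, and H.-Q. Nguyen}, {\em Last two pieces of the puzzle for unsolvability of a system of two quadratic (in)equalities}, arXiv:2608.30571, 2026.

\bibitem{Yakubovich71} {\sc V.~A. Yakubovich}, {\em S-procedure in nonlinear control theory}, Vestnik Leningrad Univ., 1 (1971), pp.~62--77.

\bibitem{YWAS17} {\sc J.~Yuan, M.~Wang, W.~Ai, and T.~Shuai}, {\em New results on narrowing the duality gap of the extended Celis--Dennis--Tapia problem}, SIAM J. Optim., 27 (2017), pp.~890--909.

\bibitem{Yuan90} {\sc Y.~Yuan}, {\em On a subproblem of trust region algorithms for constrained optimization}, Math. Program., 47 (1990), pp.~53--63.
\end{thebibliography}

\end{document}
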